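\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Watchman Route Problem is $\ER$-complete with One Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the complexity of the watchman route problem, which asks whether a polygon with holes contains a route of at most a given length from which the whole polygon is visible. We show that the problem is $\ER$-complete, so it is exactly as hard as deciding the solvability of polynomial equations over the reals. It was known to be NP-hard, and its $\ER$-completeness is listed as open in the compendium of Schaefer, Cardinal and Miltzow.

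Our polygons have a single hole. Without holes a shortest closed route can be found in polynomial time, and to our knowledge not even NP-hardness was known for a bounded number of holes. The result holds for closed and for open routes, and also when only the walls have to be seen. The proof uses the linear copying mechanism from Stade's work on the point-boundary art gallery problem to make length spent on one part of a route cancel exactly against length saved on another.
\end{abstract}

\section{Introduction}

\subsection{Watchman route problem}

Let $\PP$ be a closed polygonal region with rational vertices, possibly with holes. Two points \emph{see} each other if the segment joining them lies in $\PP$. A \emph{watchman route} is a curve in $\PP$ such that every point of $\PP$ is seen from some point of the curve. The \emph{watchman route problem}, introduced by Chin and Ntafos \cite{CN88}, asks whether $\PP$ has a watchman route of length at most a given rational number $\Lambda$.

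In a simple polygon, a route sees everything as soon as it reaches certain regions cut off by chords, and a shortest route reflects off these chords like a ray of light \cite{CN91}. With holes, two distant parts of the route may each see a piece of the same wall. The point where one part takes over from the other is then not determined by the polygon. We show that these points can be made to solve arbitrary polynomial equations.

\subsection{The complexity class $\ER$}

The class $\ER$ contains the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It satisfies $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$ \cite{Canny}, and is surveyed in \cite{SCM}. Visibility problems that are complete for it include the art gallery problem \cite{AAM}, its point-boundary variant \cite{Stade}, and a version of the hidden set problem \cite{MMOS}. In those problems one counts points, whereas a watchman route is judged by its Euclidean length.

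\subsection{Watchman route variants}

A route may be required to be \emph{closed}, or it may be \emph{open}, with two free ends. It may have to see all of $\PP$, or only the boundary.

The standard version asks for a closed route that sees all of $\PP$. In simple polygons it is solvable in polynomial time on a real RAM \cite{CJN,Tan,DELM}. Dumitrescu and T\'oth \cite{DT} proved NP-hardness for polygons with holes, repairing an argument from \cite{CN88}. Mitchell \cite{Mitchell} gave an $O(\log^2n)$-approximation and showed that some factor $c\log n$ is NP-hard to achieve. These reductions use an unbounded number of holes. Whether the problem is $\ER$-complete is problem CG-Open24 in \cite{SCM}. Table~\ref{tab:results} summarizes the situation.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Number of holes & Previously & This paper\\
\hline
$0$ & polynomial \cite{CJN,Tan,DELM} & \\
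any fixed $h\ge1$ & no hardness known to us & $\ER$-complete\\
unbounded & NP-hard \cite{DT} & $\ER$-complete\\
\hline
\end{tabular}
\caption{The standard watchman route problem, with at most the given number of holes.}
\label{tab:results}
\end{table}

\subsection{Our results}

\begin{theorem}\label{thm:main}
The watchman route problem is $\ER$-complete, even for polygons with exactly one hole. This holds for closed routes and for open routes, and whether the route must see the whole polygon or only its boundary.
\end{theorem}

In particular, the problem is not in NP unless $\mathrm{NP}=\ER$, and it is not polynomial for any fixed positive number of holes unless $\mathrm P=\mathrm{NP}$.

The starting point is an idea of Stade \cite{Stade}. Let two guards share a piece of wall at the back of a \emph{nook}. The position of a guard and the edge of its shadow on the wall are in general related nonlinearly. But if a linear map fixes the wall and carries the sight lines of one guard to those of the other, then the two guards are related linearly \cite[Lemmas 4.1 and 5.4]{Stade}. Nooks originate in \cite{AAM}, and the copy nooks of \cite{Stade} come from Stade and Tucker-Foltz \cite{STF}.

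We replace the guards by vertices of two convex pieces of one route. The new difficulty is the length bound: every solution of the equations must give a route of exactly the same length. The length of a polygonal curve is linear in its vertices as long as its edges keep their directions. We therefore tie pairs of vertices together by affine maps, realized by two nooks each, under which one vertex saves precisely the length that the other spends. A duality argument then shows that every route within the bound keeps all edge directions. Passing values back and forth between two facing chains is reminiscent of the terrain guarding reduction of King and Krohn \cite{KK}.

Section~\ref{sec:queue} introduces the problem ETR-QUEUE from which we reduce. Section~\ref{sec:arrange} describes the layout of the polygon, Section~\ref{sec:gadgets} the constraint gadgets, and Section~\ref{sec:nooks} the nooks that enforce them. Section~\ref{sec:verify} proves Theorem~\ref{thm:main}.

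\section{ETR-QUEUE}\label{sec:queue}

\begin{theorem}[Abrahamsen, Adamaszek and Miltzow \cite{AAM}]
The following problem, ETR-INV, is $\ER$-complete. Given equations of the forms $x=1$, $x+y=z$ and $xy=1$, decide whether they have a solution with all variables in $[\frac12,2]$.
\end{theorem}

We need a version with small values and an ordered layout. Small ranges are also used in \cite{MS}, and crossing two values by means of additions is a standard device (see \cite{DKMR}). Let $g(t)=t/(1-t)$.

\begin{definition}[ETR-QUEUE]
An instance has a parameter $\delta>0$ and a sequence of $N$ \emph{cells}. Each cell has five real variables called \emph{ports}: two \emph{inputs} $x,y$ and three \emph{outputs} $z_1,z_2,z_3$, subject to
\[z_1=-z_2=z_3=x+y.\]
Inputs are ordered first by cell and then as listed, and so are outputs. There are two more kinds of constraint.
\begin{itemize}
\item A \emph{pin} sets a port equal to $0$ or to $\delta$.
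\item A \emph{wire} sets an input equal to $z$ or to $g(z)$, where $z$ is an output of an earlier cell.
\end{itemize}
No two wires share a port, and the wires occur in the same order at their inputs as at their outputs.
\end{definition}

\begin{theorem}\label{thm:queue}
From an instance $\Phi$ of ETR-INV one can compute in polynomial time an instance $\Psi$ of ETR-QUEUE, with at least one wire and with $\delta$ unspecified, such that the following holds for all $\delta$ below an absolute constant. If $\Psi$ is satisfiable then so is $\Phi$. If $\Phi$ is satisfiable then $\Psi$ has a solution in which all values are $O(\delta)$.
\end{theorem}

\begin{proof}
Introduce $D=\delta$, and represent each variable $x$ by $X=\delta x$. The equations of $\Phi$ become
\[X=D,\qquad X+Y=Z,\qquad (X+Y)^2-(X-Y)^2=(2D)^2.\]
The condition $x\in[\frac12,2]$ becomes $(4X-5D)^2+U^2=(3D)^2$ with a new variable $U$. Replace each square $T^2$ by a new variable $T'$ and the equation $2g(T')=g(T)+g(-T)$. This is correct because the right side equals $2g(T^2)$ and $g$ is injective. Every equation now says that an expression of bounded size in $+$, $-$ and $g$ vanishes.

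We evaluate these expressions on a list of values, in rounds. A round is a block of consecutive cells. It reads the current list from left to right through wires, and some of its outputs form the next list. Such wires are ordered as required.

A cell that reads one entry into $x$ and has $y$ pinned to $0$ can copy, negate, duplicate or discard the entry, according to which outputs are used. It can also apply $g$ to the entry, or require it to be $0$. A cell that reads two adjacent entries adds them. A cell that reads nothing creates a free value or the value $\delta$. Adjacent entries are swapped by
\[(a,b)\to(a,a,b,b)\to(a,a+b,b)\to(-a,a+b,a+b,-b)\to(b,a).\]
Create all the variables. Then, for each equation, move copies of its variables to the end of the list, evaluate the expression, and require it to be $0$. This takes polynomially many cells. For a solution of $\Phi$, every intermediate value is $O(\delta)$.
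\end{proof}

\section{Arranging the polygon}\label{sec:arrange}

Fix $\Psi$ as in Theorem~\ref{thm:queue}, and put $S=1000N$ and $\kappa=1/(100S)$. We use parameters
\[1\gg\eps\gg\omega\gg\rho\gg\delta>0,\]
each sufficiently small in terms of $N$ and the earlier ones. Their values are chosen in Section~\ref{sec:final}. Constants in $O(\cdot)$ may depend on $N$ and on parameters earlier than the one displayed.

Most of the construction lies in a vertical strip of width $O(\eps)$, so we write $[x,y]$ for the point $(\eps x,y)$. A line with direction $[\tau,1]$ has \emph{tilt} $\tau$. Lengths and inner products always refer to the true coordinates. \emph{In the limit} means that we set $\rho=0$ and let $\eps\to0$ in the coordinates $[x,y]$. The objects to which we apply this are continuous in $\rho$ and converge, so strict inequalities in the limit also hold in the actual construction.

\subsection{Two convex chains}

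Let $O_1=[0,0]$ and $O_2=[1,0]$. Define $\varphi$ by $\tan(\varphi/2)=\eps/2$, and put
\[u_\sigma=(\sin\sigma\varphi,\cos\sigma\varphi),\qquad \nu_\sigma=(\cos\sigma\varphi,-\sin\sigma\varphi).\]
These vectors are rational for integer $\sigma$, and the tilt of $u_\sigma$ tends to $\sigma$. For two finite sets $\Sigma_1,\Sigma_2$ of \emph{indices}, each with minimum $-S$ and maximum $S$, consider the regions
\[\{p:\ip{p-O_1}{\nu_\sigma}\le\rho\ \ \forall\sigma\in\Sigma_1\},\qquad
\{p:\ip{p-O_2}{\nu_\sigma}\ge-\rho\ \ \forall\sigma\in\Sigma_2\}.\]
The \emph{chains} $K_1,K_2$ are the parts of their boundaries between heights $-4$ and $2$.

Thus $K_i$ wraps around the circle of radius $\rho$ about $O_i$, with one edge in direction $u_\sigma$ for each $\sigma\in\Sigma_i$. The two chains bulge towards each other. Let $B_i$ and $C_i$ be the lower and upper ends of $K_i$. Let $u_i^-$ and $u_i^+$ be the upward unit directions of its lowest and highest edges. All other edges have length of order $\rho$. The \emph{outer side} of a non-horizontal line is its closed right side when we discuss $K_1$, and its closed left side when we discuss $K_2$.

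A vertex $v$ between the edges with indices $\sigma^-<\sigma^+$ has \emph{width} $w=\sigma^+-\sigma^-$, \emph{centre} $\mu=(\sigma^-+\sigma^+)/2$ and turning angle $\theta=w\varphi$. Let $n_v$ be the incoming unit direction minus the outgoing one. Then $n_v=\pm2\sin(\theta/2)\nu_\mu$, with the plus sign on $K_1$. The \emph{mirror line} of $v$ passes through $v$ perpendicular to $n_v$. Summation by parts gives
\begin{equation}\label{eq:length}
|K_i|=\ip{C_i}{u_i^+}-\ip{B_i}{u_i^-}+\sum_v\ip{v}{n_v}.
\end{equation}

Each cell of $\Psi$ contributes the following vertices, listed by increasing index with their widths underneath. The entry $\#k$ belongs to the $k$th \emph{link} of the cell, and a dash is a filler.
\[
\begin{array}{c|ccccccccc}
K_1&\text{stop}&\#1&\#2&-&x&\#3&y&\#4&\#5\\
&2&2&2&34&12&2&20&2&2
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
K_2&\text{stop}&\#1&\#2&z_1&z_2&z_3&\#3&-&\#4&\#5\\
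&2&2&2&15&15&15&4&19&2&2
\end{array}
\]
Both rows have total width $78$. The cells follow one another, starting at index $0$ in $K_1$ and at index $1$ in $K_2$. One more stop of width $2$ follows the last cell in each chain. Adding the indices $\pm S$ completes $\Sigma_1$ and $\Sigma_2$, apart from a slight adjustment made in Section~\ref{sec:addition}.

A link consists of a vertex of $K_1$ and a vertex of $K_2$, whose centres satisfy $\mu'=\mu+1$. All vertices outside links are called \emph{mirror vertices}. Every centre lies in $(-0.6S,0.6S)$. The centre of an input exceeds the centre of each output of an earlier cell by more than $79$.

A \emph{displacement} translates the line of each edge by $a\nu_\sigma$, where $a$ is the \emph{offset} of that edge. A vertex whose edges have offsets $a^-,a^+$ moves by the vector $p$ with $\ip{p}{\nu_{\sigma^\pm}}=a^\pm$, and
\begin{equation}\label{eq:cost}
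\ip{p}{n_v}=\pm\tan(\theta/2)\,(a^-+a^+).
\end{equation}
So it stays on its mirror line exactly when $a^+=-a^-$. In that case we call $\xi=2a^-/(w\eps)$ its \emph{slide}. The slide is an affine coordinate on the mirror line, and in the limit it equals the height $y$.

\subsection{Wedges and nooks}

We attach two kinds of pockets to the walls. The small distances in their definitions are measured in the maximum norm, to keep coordinates rational.

Let $H$ be a closed half-plane whose boundary $\lambda$ crosses a wall at a point $P$. Choose $Q\in H$ on the wall at distance $\rho^3$ from $P$. Choose the \emph{tip} $T\in\lambda$ behind the wall at distance $\rho^2$ from $P$. The triangle $PTQ$ is a \emph{wedge} for $H$.

\begin{lemma}\label{lem:wedge}
Every point that sees $T$ lies in $H$ and within $O(\rho)$ of $\lambda$. A point $z\in\lambda$ in front of the wall that sees all of $PQ$ sees the whole wedge.
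\end{lemma}

\begin{proof}
The points that see $T$ lie in the cone at $T$ spanned by $P$ and $Q$, whose angle is $O(\rho)$. For the second statement, the triangles $zPQ$ and $PTQ$ together form the triangle $zTQ$.
\end{proof}

A \emph{nook} is a convex quadrilateral $PEFQ$ behind an opening $PQ$ in a wall. The \emph{pivot} $P$ is to the left of the pivot $Q$, and $EF$ is the \emph{nook segment}. A point outside the nook that sees $e\in EF$ lies in the cone at $e$ spanned by $P$ and $Q$. In our nooks, this puts it on or to the right of the line $eP$, and on or to the left of the line $eQ$.

\subsection{Schematic of the polygon}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\filldraw[fill=black!8] (-6.2,3.6)--(-1.9,-2.7)--(-.55,-.45)--(-.95,-1.3)--(-.2,-1.3)--(-.08,-1.65)--(.08,-1.65)--(.2,-1.3)--(.95,-1.3)--(.55,-.45)--(1.9,-2.7)--(6.2,3.6)--cycle;
\filldraw[fill=white] (-.55,.45)--(-.95,1.2)--(-.15,.9)--(-.06,1.2)--(.06,1.2)--(.15,.9)--(.95,1.2)--(.55,.45)--(1.9,2.2)--(0,1.55)--(-1.9,2.2)--cycle;
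\draw[red,thick] (-5.9,3.45)--(-1.92,-2.5)--(-.4,-.1)--(-.36,0)--(-.4,.1)--(-1.9,2.2)--(0,1.67)--(1.9,2.2)--(.4,.1)--(.36,0)--(.4,-.1)--(1.92,-2.5)--(5.9,3.45)--cycle;
\draw[dotted] (-.55,-.45)--(-.55,.45) (.55,-.45)--(.55,.45);
\node[left] at (-6.2,3.6) {$L$}; \node[right] at (6.2,3.6) {$R$};
\node[below] at (-1.9,-2.7) {$B_1$}; \node[below] at (1.9,-2.7) {$B_2$};
\node[above] at (-1.9,2.2) {$C_1$}; \node[above] at (1.9,2.2) {$C_2$};
\node[above] at (0,1.7) {$V$};
\node at (-1.2,0) {$K_1$}; \node at (1.2,0) {$K_2$};
\end{tikzpicture}
\caption{The polygon and the base route (not to scale). The chamber lies between the dotted doors. One nook is drawn in its ceiling and one in its floor.}
\label{fig:schematic}
\end{figure}

Figure~\ref{fig:schematic} shows the construction. Let $L=B_1+(-400,90)$ and $R=B_2+(400,90)$. Let $V$ be the point where the ray from $C_1$ in direction $(4,-3)$ meets the ray from $C_2$ in direction $(-4,-3)$.

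The closed \emph{base route} visits the \emph{corners} $L,B_1,C_1,V,C_2,B_2,R$ in this cyclic order. It follows $K_i$ between $B_i$ and $C_i$, and is straight between the other consecutive corners. Its length is the bound $\Lambda$. This number is rational, since all edges have rational endpoints and rational unit directions. For a corner $J$, let $n_J$ be the incoming unit direction minus the outgoing one, and put
\[J^*=J+\rho n_J,\qquad H_J=\{p:\ip{p-J}{n_J}\ge0\}.\]

The nooks will be placed in a \emph{ceiling} from $G_1^+$ to $G_2^+$ and a \emph{floor} from $G_1^-$ to $G_2^-$, where
\[G_1^+=[-\tfrac34S,1],\quad G_2^+=[1+\tfrac34S,1],\quad
G_1^-=[-\tfrac34S,\kappa-1],\quad G_2^-=[1+\tfrac34S,\kappa-1].\]
These two polygonal curves are defined in Section~\ref{sec:allnooks}. Put $D_i^\pm=O_i+(\rho/\eps)(G_i^\pm-O_i)$. Before the pockets are added, the boundary of $\PP$ is as follows:
\begin{align*}
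\text{outer boundary:}&\quad L^*,\ B_1^*,\ D_1^-,\ \text{the floor},\ D_2^-,\ B_2^*,\ R^*;\\
\text{hole:}&\quad C_1,\ D_1^+,\ \text{the ceiling},\ D_2^+,\ C_2,\ V^*.
\end{align*}
The segments $D_i^-D_i^+$ are the \emph{doors}. They lie within $O(\rho)$ of $O_i$. The part of $\PP$ between them, without its pockets, is the \emph{chamber}. We have $\ip{D_1^\pm-O_1}{\nu_{\mp S}}\approx\rho S/4>\rho$, and symmetrically on the right. So the two long edges of $K_i$ leave the chamber through the door at $O_i$.

For $J\in\{L,B_1,V,B_2,R\}$, the boundary of $H_J$ cuts a triangle of size $O(\rho)$ off the convex corner $J^*$. We put a wedge for $H_J$ on one of the two walls at $J^*$. Sight lines from its tip end on the other wall, so the tip is seen only from within $O(\rho)$ of $J$.

For the open variant we keep the same walls, but the base route is only the part from $B_1$ through $V$ to $B_2$. We let $\Lambda$ be its length, omit the wedges at $L$ and $R$, and define $H_{B_i}$ using $n_{B_i}=-u_i^-$. This half-plane also cuts a small triangle off the corner $B_i^*$.

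\section{The constraint gadgets}\label{sec:gadgets}

We now specify the relations between the vertices of the two chains. In a link or a wire, $v$ denotes the vertex of $K_1$ and $v'$ the vertex of $K_2$, and primed quantities belong to $v'$. We write
\[s=\mu'-\mu,\qquad y_0=-(1-\kappa)/s,\qquad\text{so that}\quad 1+sy_0=\kappa.\]
Links have $s=1$ and $y_0=\kappa-1$. Wires have $-S/10<s<-79$ and $y_0>0$. We put $r=w'/w\in\{1,2\}$ for a link and $r=1$ for a wire. In the limit, every relation will be given by the affine map
\begin{equation}\label{eq:limit}
A_0[x,y]=\Bigl[\,1+\mu'y+\frac{x-\mu y}{r},\ y\,\Bigr].
\end{equation}

\subsection{Links}

For a link, put $c(p)=\ip{p-v}{n_v}$ and $c'(p)=-\ip{p-v'}{n_{v'}}$. By \eqref{eq:length}, these measure the length gained by $K_1$ and the length lost by $K_2$ when the respective vertex moves to $p$.

Let $\ell$ be a line that misses $v$ and $v'$ and is parallel to neither mirror line. There is a unique affine map $A$ with
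\begin{equation}\label{eq:link}
Av=v',\qquad A\ell=\ell,\qquad c'\circ A=c.
\end{equation}
Indeed, the last two conditions determine $A$ on $\ell$, and the first extends it to the plane.

For link 3, let $\ell$ be the line $y=y_0$. For links 1 and 2, call the edges of lower index at $v$ and $v'$ \emph{matched}. For links 4 and 5, the edges of higher index are matched. Let $X$ be the point of height $y_0$ on the line of the matched edge at $v$. Let $X'$ be the point on the line of the matched edge at $v'$ with $c'(X')=c(X)$. We take $\ell=XX'$. Then $AX=X'$, so $A$ maps the line of one matched edge to the line of the other.

\begin{lemma}\label{lem:link}
For every link, $\ell$ tends to the line $y=y_0$ and $A$ tends to $A_0$. This remains true if the indices of the edges are changed by amounts that tend to $0$.
\end{lemma}

\begin{proof}
In the limit, $c/\eps^2$ becomes $w(x-\mu y)$ and $c'/\eps^2$ becomes $w'(x-1-\mu'y)$. In links with matched edges we have $w=w'$, and these edges have tilts $\sigma$ and $\sigma+1$. Hence $X$ tends to $[\sigma y_0,y_0]$, and $X'$ tends to $[1+(\sigma+1)y_0,y_0]=X+[\kappa,0]$. These limits are distinct, so $\ell$ tends to $y=y_0$. The map $A_0$ satisfies the limit of \eqref{eq:link}, and these conditions determine it continuously.
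\end{proof}

A displacement \emph{obeys} the link if $A$ maps the new position of $v$ to the new position of $v'$. Write $a^\pm$ for the offsets at $v$ and $b^\pm$ for those at $v'$. Obeying the link makes $(b^-,b^+)$ a linear function of $(a^-,a^+)$. By \eqref{eq:cost} and \eqref{eq:link},
\begin{equation}\label{eq:balance}
\tan(\theta'/2)(b^-+b^+)=\tan(\theta/2)(a^-+a^+).
\end{equation}

\subsection{Addition gadgets}\label{sec:addition}

Link 3 performs the addition. The other four links disconnect it from the neighbouring cells.

In link 2, the lower edges are matched and $\theta=\theta'$. So there is a rational number $\gamma$ for which this link reads
\begin{equation}\label{eq:second}
b^-=\gamma a^-,\qquad b^+=a^++(1-\gamma)a^-.
\end{equation}
Lemma~\ref{lem:link} shows that $\gamma$ tends to $1$. However, $\gamma\ne1$, even for $\rho=0$. Otherwise the linear part of $A$ would be a rotation by the angle $\varphi$, and $A$ could not preserve $\ell$.

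We now make the promised adjustment. Change the index of the edge of $K_2$ just before link 1 so that this link has $\tan(\theta'/2)=\tan(\theta/2)/\gamma$. The new unit direction is rational, the change of index tends to $0$, and link 2 is unaffected. The map $A$ of link 1 is defined after this change. By \eqref{eq:balance}, it sends the offsets $(0,a)$ at $v$ to the offsets $(0,\gamma a)$ at $v'$.

Treat links 4 and 5 in the same way, in the opposite order, by adjusting the edge of $K_2$ just after link 5. We keep using the unadjusted values of the widths and centres.

Call a displacement \emph{consistent} if it keeps every mirror vertex on its mirror line, fixes every stop, and obeys every link.

\begin{lemma}\label{lem:cell}
Each cell has rational constants $k_x,k_y$, tending to $1$, with the following property. Give its inputs the values $\eps k_x\xi$ and $\eps k_y\xi$, and its outputs the values $\eps\xi$, where $\xi$ is the slide of the port in question. Then every consistent displacement satisfies $z_1=-z_2=z_3=x+y$.

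Conversely, any values of the inputs of all cells are attained by a consistent displacement. Its offsets are linear in these values, and it does not move the long edges.
\end{lemma}

\begin{proof}
Consider link 3 in the limit, with offsets divided by $\eps$. If $v$ moves by $[x,y]$ and $\eta=x-\mu y$, then $a^\mp=\eta\pm y$. By \eqref{eq:limit}, $b^\mp=\eta/2\pm2y$. Hence
\[b^-=(5a^--3a^+)/4.\]
The ports adjacent to link 3 have slides $\xi_x=-2a^-/12$, $\xi_y=2a^+/20$ and $\xi_{z_3}=-2b^-/15$. Substituting gives $\xi_{z_3}=\xi_x+\xi_y$. Before the limit we therefore have an exact relation $\xi_{z_3}=k_x\xi_x+k_y\xi_y$, where $k_x,k_y$ are rational and tend to $1$. The three outputs are consecutive mirror vertices of equal width, so their slides alternate in sign.

For the converse, the inputs determine $a^\pm$ at link 3, and hence $b^\pm$. Changing sign at each mirror vertex, we obtain offsets $a^*$ and $b^*$ on the edges of $K_1$ and $K_2$ just after link 2. Put $a=(b^*-a^*)/(1-\gamma)$. Give the edges between links 1 and 2 the offsets $a$ and $\gamma a$, and give the edges before link 1 the offset $0$. Link 2 is obeyed by \eqref{eq:second}, and link 1 by the adjustment.

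The other end of the cell is handled in the same way. All edges at stops now have offset $0$, so the cells fit together. The long edges also get offset $0$.
\end{proof}

\subsection{Wires}

A wire joins an input $v$ to an output $v'$. Let $k$ be the constant $k_x$ or $k_y$ of the input. In terms of slides, the wire requires $\xi'=f(\xi)$, where
\[f(\xi)=k\xi\qquad\text{or}\qquad f(\xi)=\frac{k\xi}{1+\eps k\xi}.\]
The second case is a wire that applies $g$.

We regard $f$ as a projective map from the mirror line of $v$ to that of $v'$. It sends $v$ to $v'$ and is increasing near $0$. In the limit it agrees with $A_0$. Let $X$ be the point of height $y_0$ on the mirror line of $v$, let $X'=f(X)$, and put $\ell=XX'$. In the limit $X'=X+[\kappa,0]$, so again $\ell$ tends to $y=y_0$.

\section{Construction of the nooks}\label{sec:nooks}

\subsection{Verifying a single nook}

Each link and each wire gets two nooks, one for each sign $\pm$. Let $P_\pm$ be the point of $\ell$ whose coordinates $[x,y]$ satisfy $x=\mu y\pm\kappa$.
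\begin{itemize}
\item For a link, put $Q_\pm=AP_\pm$. A line $\lambda$ through $P_\pm$ \emph{corresponds} to the line $A\lambda$ through $Q_\pm$.
\item For a wire, put $Q_\pm=P_\pm+X'-X$. For $p$ on the mirror line of $v$, the line $P_\pm p$ \emph{corresponds} to the line $Q_\pm f(p)$.
\end{itemize}
In both cases $vP_\pm$ corresponds to $v'Q_\pm$. In the limit, the correspondence is induced by $A_0$, and
\begin{equation}\label{eq:pivots}
P_\pm=[\mu y_0\pm\kappa,\ y_0],\qquad Q_\pm=[\mu y_0+\kappa\pm\kappa/r,\ y_0].
\end{equation}
The lines $vP_\pm$ and $v'Q_\pm$ have limiting tilts
\begin{equation}\label{eq:tilts}
\mu\pm\kappa/y_0\qquad\text{and}\qquad\mu'\pm\kappa/(ry_0),\qquad\text{where }|\kappa/y_0|<1/100.
\end{equation}

Fix a sign and drop it from the notation. The next lemma supplies the wall that, as in \cite{Stade}, carries one family of sight lines to the other.

\begin{lemma}\label{lem:axis}
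There is a line $h$ such that corresponding lines through $P$ and $Q$ meet on $h$. Let $W\in h$ be the intersection of $vP$ and $v'Q$. Then $P$ is strictly between $v$ and $W$, and $Q$ is strictly between $v'$ and $W$. The points $P$ and $Q$ lie strictly on the same side of $h$.
\end{lemma}

\begin{proof}
The correspondence is a projectivity between two pencils of lines, and it maps their common line $\ell$ to itself. Such a projectivity is a perspectivity \cite{Coxeter}, which gives $h$. Intersecting two lines through $P$ with their images shows that $h$ is rational and converges to the corresponding line for $A_0$.

We have $A_0p-p=[\psi(p),0]$, where
\[\psi[x,y]=1+sy+(1/r-1)(x-\mu y).\]
So in the limit $h$ is the line $\psi=0$. Moreover $\psi(O_1)=1$ and $\psi(P)\in\{\kappa/2,\kappa,3\kappa/2\}$. Since $\psi\circ A_0=\psi/r$, we get
\[0<\psi(P)<\psi(O_1),\qquad 0<\psi(Q)<\psi(O_2).\]
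The remaining claims follow.
\end{proof}

Choose $E,F\in h$ at distance $\omega$ on either side of $W$, labelled so that $PEFQ$ is convex. This is the nook. The point $F$ is strictly to the right of $vP$, and $E$ is strictly to the left of $v'Q$. For every $e\in EF$, the lines $eP$ and $eQ$ correspond, and their tilts are as close as we like to \eqref{eq:tilts}.

\begin{lemma}\label{lem:seenook}
Let $z,z'$ lie within $O(\delta)$ of $v,v'$, and suppose that both see all of $PQ$. If the lines $zP$ and $z'Q$ correspond, then $z$ and $z'$ together see the whole nook.
\end{lemma}

\begin{proof}
The two lines meet at a point $e\in h$ within $O(\delta)$ of $W$, so $e\in EF$. The quadrilateral $PeFQ$ lies in the cone at $z$ spanned by $P$ and $Q$, because $F$ is close to $W$. So $z$ sees it. Likewise $z'$ sees $PEeQ$, and these two quadrilaterals cover the nook.
\end{proof}

\subsection{Arranging all the nooks}\label{sec:allnooks}

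The ceiling runs from $G_1^+$ to $G_2^+$ through the points $P_-,Q_-,P_+,Q_+$ of each wire, with the wires taken in their order. The floor runs from $G_1^-$ to $G_2^-$ through the pivots of all links, from left to right. We attach every nook at its opening. We also attach the following \emph{floor wedges}, each for the outer side of a line.
\begin{itemize}
\item Every mirror vertex gets a wedge for its mirror line.
\item Every stop and every pinned port gets two more. Their lines have tilts $\mu\pm\frac14$ and pass through the required position on the mirror line. For a stop, this position is the vertex itself.
\end{itemize}
This completes $\PP$.

\begin{lemma}\label{lem:polygon}
$\PP$ is a polygon with exactly one hole. Every point within $O(\delta)$ of a vertex of $K_1$ or $K_2$ sees the whole chamber.
\end{lemma}

\begin{proof}
Work in the limit. Let $\alpha=x/y$ and $\beta=(x-1)/y$ be the tilts under which $[x,y]$ is seen from $O_1$ and $O_2$. By \eqref{eq:pivots}, the points $P_-,Q_-,P_+,Q_+$ of a link or wire are distinct and lie from left to right on a horizontal line. They satisfy $|\alpha-\mu|<\frac1{10}$ and $|\beta-\mu'|<\frac1{10}$.

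The wires have the same order at both ends, so both $\alpha$ and $\beta$ increase strictly along the ceiling. The floor lies on the line $y=\kappa-1$, so both are strictly monotone along it too. Hence these curves are simple, and $O_1,O_2$ lie strictly on the inner side of each of their edges. Each triangle $PWQ$ lies behind its opening and spans the same range of $\alpha$ as the opening. These triangles are therefore disjoint, and they meet the chamber only in their openings.

A floor wedge of tilt $\tau$ is attached at $x=\tau(\kappa-1)$ if it belongs to $K_1$, and at $x=(\tau-1)(\kappa-1)+\kappa$ if it belongs to $K_2$. Here $\tau$ is a multiple of $\frac14$ with $|\tau|<0.6S$. These positions are distinct and lie on the floor. They avoid the openings, since $\tau$ or $\tau-1$, respectively, is more than $\frac12$ away from the centre $\mu$ of every link.

All of this persists for small $\eps$ and $\rho$, and when the triangles $PWQ$ are replaced by the nooks. The walls $D_i^+C_i$ and $D_i^-B_i^*$ have tilts close to $\pm S$. The walls $D_i^\pm G_i^\pm$ have tilts close to $\pm\frac34S$, and the floor, ceiling and nooks lie between their lines and at heights in $[-\frac32,1]$. So there are no other intersections.

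Finally, a vertex of $K_1$ has the form $O_1+t\nu_\sigma$ with $t\ge\rho$ and $|\sigma|<S$. It is thus at distance at least $\rho/2$ on the inner side of the walls $D_1^\pm G_1^\pm$ and of the left door. It is well inside the half-planes of all other edges of the chamber. The same holds for $K_2$. So small neighbourhoods of these vertices lie in the kernel of the chamber.
\end{proof}

\section{Verification}\label{sec:verify}

\subsection{A lower bound for the length}

The following is a form of convex duality. Note that the points $z_k$ are not assumed to occur in order.

\begin{lemma}\label{lem:dual}
Let $d_0,\dots,d_m$ be the vertices, in order, of a strictly convex polygon. Suppose that $|d_0|=|d_m|=1$, and that the polygon lies in the smaller of the two pieces into which the chord $d_0d_m$ cuts the unit disc. Put $n_k=d_{k-1}-d_k$. If $\Gamma$ is a path from $q^-$ to $q^+$ and $z_1,\dots,z_m$ are points on it, then
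\[|\Gamma|\ge\ip{q^+}{d_m}-\ip{q^-}{d_0}+\sum_{k=1}^m\ip{z_k}{n_k}.\]
If equality holds, then $\Gamma$ is the polygonal path $z_0=q^-,z_1,\dots,z_m,z_{m+1}=q^+$. Each $z_{k+1}-z_k$ is then a nonnegative multiple of $d_k$, and it is zero if $|d_k|<1$.
\end{lemma}

\begin{proof}
Parametrize $\Gamma$ by arc length, let $z_k=\Gamma(t_k)$, and put $d(t)=d_0-\sum_{k:t_k\le t}n_k$. The right side of the inequality equals $\int\ip{\Gamma'(t)}{d(t)}\,dt$.

The point $d(t)$ lies in the zonogon $d_0-\sum_k[0,1]n_k$. This zonogon is bounded by the curve $d_0,\dots,d_m$ and its reflection in the midpoint of the chord. The reflected curve lies in the open unit disc, except at its ends. So $|d(t)|\le1$, which proves the inequality.

In the case of equality, $\Gamma'(t)=d(t)$ and $|d(t)|=1$ for almost all $t$. Then $d(t)$ is a vertex $d_k$ of the zonogon. A vertex arises from only one subset of the summands, so the points already passed at time $t$ are exactly $z_1,\dots,z_k$. The description of $\Gamma$ follows.
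\end{proof}

\begin{definition}
A pair of paths $\Gamma_1,\Gamma_2$ is \emph{admissible} if
\begin{enumerate}
\item $\Gamma_i$ meets the half-plane of every floor wedge of $K_i$, and
\item every nook segment has a point $e$ such that $\Gamma_1$ meets the closed right side of $eP$ and $\Gamma_2$ meets the closed left side of $eQ$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:core}
If $\Gamma_1,\Gamma_2$ is admissible and $\Gamma_i$ runs from $q_i^-$ to $q_i^+$, then
\[|\Gamma_1|+|\Gamma_2|\ge\sum_{i=1}^2\Bigl(|K_i|+\ip{q_i^+-C_i}{u_i^+}-\ip{q_i^--B_i}{u_i^-}\Bigr).\]
If equality holds, then $\Psi$ is satisfiable.
\end{lemma}

\begin{proof}
For each mirror vertex $v$ of $K_i$, choose $z_v\in\Gamma_i$ with $\ip{z_v}{n_v}\ge\ip{v}{n_v}$.

For a link, take the points $e_\pm$ given by admissibility in its two nooks. Let $z$ be the intersection of the lines $e_\pm P_\pm$. The corresponding lines $e_\pm Q_\pm$ meet at $Az$. By \eqref{eq:tilts}, we can write $n_v=n_-+n_+$, where $n_\pm$ is normal to $e_\pm P_\pm$ and points to its outer side. Choose $z_\pm\in\Gamma_1$ with $\ip{z_\pm}{n_\pm}\ge\ip{z}{n_\pm}$. In the same way, split $n_{v'}=n'_-+n'_+$ and choose $z'_\pm\in\Gamma_2$. Then \eqref{eq:link} gives
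\[\sum_\pm\bigl(\ip{z_\pm}{n_\pm}+\ip{z'_\pm}{n'_\pm}\bigr)\ge\ip{z}{n_v}+\ip{Az}{n_{v'}}=\ip{v}{n_v}+\ip{v'}{n_{v'}}.\]

List the unit directions of the edges of $K_i$ from bottom to top. At each link vertex, insert one more point, so that the difference $n_v$ is split into $n_-$ and $n_+$ in angular order. The new point is the apex of a triangle over a chord that subtends the angle $\theta$, which is at least about $2\varphi$. By \eqref{eq:tilts}, the base angles of this triangle are below $\varphi/10<\theta/4$. So the apex is strictly inside the unit disc, and Lemma~\ref{lem:dual} applies to $\Gamma_i$. Adding the two bounds and using \eqref{eq:length} proves the inequality.

Suppose that equality holds. Then every estimate above is tight. By Lemma~\ref{lem:dual}, $\Gamma_i$ is polygonal with the edge directions of $K_i$ in their order, though some edges may have length zero. It therefore defines a displacement. Each mirror vertex stays on its mirror line. In each link, $z_-=z_+$ lies on both lines $e_\pm P_\pm$, so it equals $z$. Likewise $z'_-=z'_+=Az$, so the link is obeyed.

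Consider a line whose tilt is strictly between those of the two edges at a vertex. The path meets the outer side of this line exactly when the displaced vertex lies on that side. For a stop or a pinned port, the two additional wedges thus bound the slide from above and from below by the required value. So the displacement is consistent and satisfies the pins. Lemma~\ref{lem:cell} gives the equations of the cells.

Finally, consider a wire whose ports have slides $\xi,\xi'$. In either of its nooks, the lines $eP$ and $eQ$ cross the mirror lines at slides $t$ and $f(t)$, for some $t$ near $0$. By \eqref{eq:tilts}, in one nook both lines have smaller tilt than the respective mirror lines. This nook gives $\xi\ge t_1$ and $\xi'\le f(t_1)$. In the other nook both tilts are larger, which gives $\xi\le t_2$ and $\xi'\ge f(t_2)$. So $t_1\le t_2$ and $f(t_2)\le f(t_1)$. As $f$ is increasing, $t_1=t_2=\xi$ and $\xi'=f(\xi)$.
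\end{proof}

\subsection{The shape of a short route}

\begin{lemma}\label{lem:shape}
Suppose that a route $\Gamma$ of length at most $\Lambda$ sees the boundary of $\PP$. Then it has points $q_J\in H_J$, one for each corner $J$ of the base route, in the order of the base route up to reversal. They can be chosen so that the parts $\Gamma_i$ from $q_{B_i}$ to $q_{C_i}$ form an admissible pair.
\end{lemma}

\begin{proof}
\emph{The order of the corners.} First let $\Gamma$ be closed. The corner wedges give points $q_J\in H_J$ within $O(\rho)$ of $J$, for $J\in\{L,B_1,V,B_2,R\}$. Up to errors $O(\eps)$, we have $L=(-400,86)$, $R=(400,86)$, $V=(0,2)$ and $B_i=(0,-4)$. The outer boundary rises to $(0,0)$ between $B_1$ and $B_2$. Up to such errors, paths in $\PP$ between these points have at least the following lengths, and symmetrically for $R$:
\[\begin{array}{c|c|c|c|c|c}
L,R&L,B_1&L,V&L,B_2&B_i,V&B_1,B_2\\\hline
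800&410&408.7&413&6&8
\end{array}\]
Also $\Lambda=1632+O(\eps)$. There are three other kinds of cyclic order, and each is too long:
\begin{itemize}
\item If $q_L$ and $q_R$ are not consecutive, the bounds add up to at least $4\cdot408.7+6$.
\item If they are consecutive and $q_V$ is next to one of them, the bounds add up to at least $800+408.7+6+8+410=1632.7$.
\item The order $L,B_2,V,B_1,R$ gives $1638$.
\end{itemize}
So the order is $L,B_1,V,B_2,R$, and each of the five arcs has length within $O(\eps)$ of its bound. The three arcs ending at $q_L$ or $q_R$ then stay at distance at least $1$ from the doors, since otherwise they would exceed their bounds by more than $1$.

If $\Gamma$ is open, then $\Lambda=12+O(\eps)<6+8$. So $q_V$ comes between $q_{B_1}$ and $q_{B_2}$. The two end pieces of $\Gamma$ have length $O(\eps)$ and also stay away from the doors.

\emph{The route does not cross the chamber.} Any arcs at $q_L$ and $q_R$ are at most $O(\rho)$ shorter than on the base route. Hence the two arcs from $q_{B_1}$ and $q_{B_2}$ to $q_V$ have total length at most
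\[2\bigl(6/\cos(S\varphi)+|C_1V|\bigr)+O(\rho)=2\bigl(6+|C_1V|\bigr)+O(\eps^2).\]
To reach $q_V$, each of them must meet one of the upward vertical rays from $C_1$ and $C_2$. Up to $O(\rho)$, it climbs at least $6$ before it first does so, and it travels at least $|C_1V|$ afterwards. So each arc has only $O(\eps^2)$ to spare. In particular, it does not come back down to the doors after meeting a ray.

Suppose that one of these arcs contains a point of the chamber at distance at least $\eps/10$ from both $O_1$ and $O_2$. It goes there from a door and returns to a door. This takes length at least $\eps/5-O(\rho)$ and gains only $O(\rho)$ in height, which is impossible. So $\Gamma$ meets the chamber only within $\eps/10$ of $O_1$ or $O_2$. It never crosses from one door to the other, and it enters no nook or floor wedge.

It follows that the arc from $q_{B_i}$ first meets the ray above $C_i$. Call this point $q_{C_i}$. It lies in $H_{C_i}$, because $n_{C_i}$ has positive vertical component. All points of $\Gamma$ within $\eps/10$ of $O_i$ belong to $\Gamma_i$.

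\emph{Admissibility.} A sight line from a nook segment or from the tip of a floor wedge has tilt in $(-0.7S,0.7S)$. The walls just outside the doors have tilts close to $\pm S$. So if such a sight line leaves the chamber through a door, it ends within $O(\rho)$ of that door. These points of the boundary are therefore seen only by $\Gamma_1$ within $\eps/10$ of $O_1$, or by $\Gamma_2$ within $\eps/10$ of $O_2$.

The line of a floor wedge of $K_1$ passes $O_2$ at distance about $\eps$. By Lemma~\ref{lem:wedge}, its tip must be seen by $\Gamma_1$, which therefore meets its half-plane. The same holds for $K_2$ and $\Gamma_2$. In particular, $\Gamma_i$ passes through or within $O(\rho)$ of its door, so it comes within $O(\rho)$ of $O_i$.

For a nook, let $I_1$ be the set of $e\in EF$ for which $\Gamma_1$ meets the closed right side of $eP$. Define $I_2$ in the same way using $\Gamma_2$ and the left side of $eQ$. These sets are closed, and they cover $EF$ because $EF$ is seen. The line $FP$ passes to the left of $O_1$ at a distance of order $\omega\gg\rho$, so $F\in I_1$. Similarly $E\in I_2$. Since $EF$ is connected, $I_1$ and $I_2$ intersect.
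\end{proof}

\subsection{Final verification}\label{sec:final}

\begin{lemma}\label{lem:final}
If $\Phi$ is satisfiable, then a polygonal route of length $\Lambda$ sees all of $\PP$. If a route of length at most $\Lambda$ sees the boundary of $\PP$, then $\Phi$ is satisfiable. The polygon and $\Lambda$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is satisfiable. Take a solution of $\Psi$ with values $O(\delta)$, and apply the displacement from Lemma~\ref{lem:cell} to the base route. The vertices move by $O(\delta)$, so all edges keep positive length and the route stays in $\PP$. In \eqref{eq:length}, the term of each mirror vertex is unchanged, and the changes at the two vertices of each link cancel. So the length is still $\Lambda$.

By Lemma~\ref{lem:polygon}, every displaced vertex sees the chamber. It lies on the lines of its wedges, and so sees them by Lemma~\ref{lem:wedge}. The same lemma applies to the corner wedges. The links and wires are satisfied, so Lemma~\ref{lem:seenook} shows that the nooks are seen. The rest of $\PP$ consists of four convex pieces: the part above height $2$, the triangle $C_1V^*C_2$, and the parts below height $2$ outside the left and right doors. Each piece contains $C_1$ or $C_2$ and is thus seen.

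Conversely, let $\Gamma$ have length at most $\Lambda$ and see the boundary. Take the points $q_J$ from Lemma~\ref{lem:shape}. If consecutive corners $J,J'$ are joined by a straight edge with unit direction $u$, then the arc of $\Gamma$ from $q_J$ to $q_{J'}$ has length at least
\[\ip{q_{J'}-q_J}{u}=|JJ'|+\ip{q_{J'}-J'}{u}-\ip{q_J-J}{u}.\]
Adding these bounds to the one in Lemma~\ref{lem:core} gives
\[|\Gamma|\ge\Lambda+\sum_J\ip{q_J-J}{n_J}\ge\Lambda.\]
So equality holds in Lemma~\ref{lem:core}. Hence $\Psi$ is satisfiable, and so is $\Phi$.

It remains to choose the parameters. Each point of the construction is obtained from boundedly many vectors $u_\sigma$ and integers of size $O(S)$ by boundedly many arithmetic operations. Its coordinates are therefore rational functions of $\eps,\omega,\rho,\delta$, with degrees and coefficient lengths polynomial in $N$.

Each smallness requirement above, including those on the constants in $O(\cdot)$, concerns boundedly many such points and boundedly many quantified real variables. By quantifier elimination \cite{Renegar}, it depends only on the signs of polynomials in the four parameters, again with polynomial degrees and coefficient lengths. Put
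\[\eps=2^{-M},\qquad\omega=\eps^M,\qquad\rho=\omega^M,\qquad\delta=\rho^M,\]
where $M$ is a sufficiently large polynomial in $N$. Each of these polynomials then has the sign of its lexicographically dominant term. This is also its sign when the parameters are made successively small. So all requirements hold, and all numbers have polynomially many bits.
\end{proof}

This proves the hardness in Theorem~\ref{thm:main}.

\subsection{Membership in $\ER$}

We need a polynomial bound on the number of vertices of a route. Bounds of this kind appear in \cite{Mitchell}. We include a proof that covers all four variants.

\begin{lemma}\label{lem:size}
Let $\Gamma$ be a route in a polygon $\PP$ with $n$ vertices and any number of holes. There is a polygonal route with the same endpoints and $O(n^3)$ vertices that is no longer than $\Gamma$ and sees everything that $\Gamma$ sees.
\end{lemma}

\begin{proof}
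A \emph{spoke} of a vertex $o$ of $\PP$ is a maximal segment in $\PP$ that starts at $o$ in a given direction. It may be just the point $o$. Suppose that $q$ is seen by $\Gamma$ but not by its starting point, and let $p$ be the first point of $\Gamma$ that sees $q$. The segment $qp$ contains a vertex $o\ne q$, since otherwise all points of $\PP$ near $p$ would see $q$. The spoke of $o$ in direction $o-q$ contains $p$, and all its points see $q$. So it suffices to keep the starting point and to meet every spoke that $\Gamma$ meets.

We mark the endpoints of $\Gamma$, and $O(n)$ further points for each vertex $o$. If $o\in\Gamma$, mark $o$. Otherwise, mark a point of $\Gamma$ on each spoke of $o$ that contains another vertex and meets $\Gamma$. The spokes containing other vertices divide the rest of the region seen by $o$ into at most $n$ triangles with apex $o$. The route can leave such a triangle $\Delta$ only through its two sides at $o$.

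If $\Gamma\subseteq\Delta$, choose a subarc joining two points of $\Gamma$ with extreme directions from $o$. Otherwise, each point of $\Gamma\cap\Delta$ is joined to one of these two sides by a subarc inside $\Delta$. For each side that $\Gamma$ meets, choose by compactness such a subarc whose other end is angularly farthest from that side. In either case, every spoke that meets $\Gamma$ inside $\Delta$ lies between the two ends of a chosen subarc. Mark these ends.

Replace each of the $O(n^2)$ pieces between consecutive marks by a shortest path in $\PP$, which has $O(n)$ vertices. A chosen subarc becomes a path with the same ends inside the same triangle. It therefore still meets all spokes between its ends.
\end{proof}

A problem lies in $\ER$ if it has polynomial-size real certificates that a real RAM can check in polynomial time \cite{EHM}. Our certificate lists the vertices and edge lengths of the route from Lemma~\ref{lem:size}. The statement that this route lies in $\PP$ and sees $\PP$, or its boundary, is a first-order sentence with a bounded number of real variables and polynomially many polynomials of bounded degree. Such sentences can be decided with polynomially many arithmetic operations and comparisons \cite{Renegar}. This completes the proof of Theorem~\ref{thm:main}.

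\section{Conclusions}

One hole takes the watchman route problem from polynomial time to $\ER$-completeness. The hard closed routes do not go around the hole. They are shaped like a horseshoe, and the difficulty lies in the way its two ends share the walls between them.

Our coordinates have polynomially many bits, and the excess length caused by an unsatisfiable instance can be extremely small. The reduction therefore gives neither strong NP-hardness nor inapproximability. It would be interesting to know how well shortest routes can be approximated when the number of holes is bounded. We also rely on walls in many different directions, so the argument does not apply to orthogonal polygons.

\end{document}
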